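\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\g}{\mathfrak g}
\newcommand{\gh}{\widehat{\mathfrak g}}
\newcommand{\hh}{\widehat{\mathfrak h}}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fu}{\mathfrak u}
\newcommand{\Wh}{\widehat W}
\newcommand{\rh}{\widehat\rho}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\sD}{\mathsf D}
\newcommand{\bH}{\mathbf H}
\newcommand{\bM}{\mathbf M}
\newcommand{\uH}{\underline H}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
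\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Coind}{Coind}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Ver}{Ver}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ann}{Ann}

\begin{document}
\title[Multiplicities in affine Harish-Chandra categories]
{Kazhdan--Lusztig--Vogan multiplicities in\\ affine Harish-Chandra categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the characters of all irreducible affine Harish-Chandra modules, and with them the composition multiplicities of the induced modules, for every real form, every infinitesimal character and every noncritical level. This replaces Yakimov's necessary condition of Kac--Kazhdan type with an exact formula. The answer is expressed through the Kazhdan--Lusztig polynomials of the integral affine Weyl group and the $W$-graph of the inducing module. It holds more generally for modules induced from any irreducible holonomic module. For regular weights we also compute Lie algebra cohomology and find the indecomposable blocks.
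\end{abstract}
\maketitle

\section{Introduction}

Fix a complex simple Lie algebra $\g$, and write $\gh$ for its untwisted affinization. For $\ka\ne0$, an irreducible $\g$-module $M$ induces a $\gh$-module $\Ind(M)$ of central charge $\ka-h^\vee$, with a unique irreducible quotient $\Irr(M)$. As $M$ runs over the irreducible Harish-Chandra modules of a real form of $\g$, the $\Irr(M)$ run over the irreducible objects of the affine Harish-Chandra category $\widehat{\mathcal H}_\ka$ of Lian and Zuckerman \cite{LZ}.

In this paper we determine all the multiplicities $[\Ind(M):\Irr(N)]$.

Yakimov proved that such a multiplicity vanishes unless the infinitesimal characters of $M$ and $N$ satisfy the Kac--Kazhdan condition, and deduced a decomposition of $\widehat{\mathcal H}_\ka$ by linkage classes \cite[Theorems 3.5 and 4.7]{Y}. Campbell and Dhillon \cite[Section 8]{CD} extended the decomposition to positive energy representations in general. These results involve only infinitesimal characters, which do not determine the multiplicities even for $SL(2,\mathbb R)$; see section 6.3.

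Exact formulas are known for highest weight modules $M$, in full generality by Kashiwara and Tanisaki \cite{KT96,KT98,KT00}. Kawasetsu and Ridout \cite{KR} and Kawasetsu \cite{Kaw} found characters for certain weight modules $M$ in rank one and in type $A$. Eicher \cite{E} realized some relaxed Verma modules geometrically. For finite dimensional Lie algebras of type $A$, Mazorchuk and Stroppel \cite{MS} computed the part of the multiplicities of a parabolically induced module that is governed by annihilators. We know of no earlier formula covering Harish-Chandra modules.

Our result applies to every irreducible \emph{holonomic} module $M$. This class contains the Harish-Chandra modules, the highest weight modules and the Whittaker modules. Such an $M$ is the space of sections $\Gamma_{x\mu}(\cM)$ of a simple holonomic $\cD$-module $\cM$ on the flag variety of $\g$. Here $\mu$ is a dominant or antidominant affine weight, and $x$ is a distinguished double coset representative in its integral Weyl group $W(\mu)$; see section 2.3. The Hecke algebra of the finite part of $W(\mu)$ acts on the span of the simple holonomic $\cD$-modules. For linear real groups this is the $W$-graph of Lusztig and Vogan \cite{LV}.

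Combining this action with the Kazhdan--Lusztig polynomials of $W(\mu)$ gives an explicit unitriangular matrix $A$ over $\Z[v,v^{-1}]$. It factors uniquely as $A=PS$, where $P\equiv1$ modulo $v\Z[v]$ and $S$ is invariant under $v\mapsto v^{-1}$. We prove in Theorem \ref{main}:

\emph{For every noncritical level and every irreducible holonomic module $\Gamma_{x\mu}(\cM)$, with no integrality, rationality or regularity assumption on $\mu$,
\[
\ch\Irr(\Gamma_{x\mu}\cM)=\sum_{(\cN,y)}P_{(\cN,y),(\cM,x)}(-1)\,\ch\Ind(\Gamma_{y\mu}\cN).
\]
If $\mu$ is regular, the coefficients of the polynomials $P$ are the multiplicities in the $t\g[t]$-cohomology of $\Irr(\Gamma_{x\mu}\cM)$.}

The formula is unitriangular, so inverting it gives every $[\Ind(M):\Irr(N)]$. In section 6.1 we use it to refine Yakimov's decomposition as far as possible in the regular case:

\emph{The indecomposable blocks of affine Harish-Chandra modules in a regular linkage class correspond bijectively to the blocks of Harish-Chandra $\g$-modules at one infinitesimal character in that class.}

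The proof convolves $\cM$ with intersection cohomology modules of affine Schubert varieties. Its two deep inputs are the localization theorems of Kashiwara and Tanisaki for Verma modules and Mochizuki's decomposition theorem \cite{M}. The latter was used for Whittaker modules of $\g$ in \cite{R}. At negative rational level $P$ is the matrix of the Howlett--Yin basis of an induced $W$-graph \cite{HY}. Lemma \ref{restr} is a twisted version of an argument of Grojnowski and Haiman \cite{GH}, based on \cite{Br}. Singular weights are reached in section 5 by the translation method of \cite{J,KT00}.

We do not treat the critical level. For nonholonomic $M$ we have no character formula: a tensor product of such a module with a finite dimensional one can have infinite length \cite{St}, so the characters used here need not be defined. The theorem nevertheless decides when $\Ind(M)$ is irreducible for \emph{every} irreducible $M$; see section 6.2.

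\section{Preliminaries on affine Kac--Moody algebras and holonomic modules}

\subsection{Induced modules}
Let $G$ be the simply connected group of $\g$, with Weyl group $W$ and flag variety $\cB$. The algebra $\gh=\g[t,t^{-1}]\oplus\C K\oplus\C d$ has Cartan subalgebra $\hh$, Weyl group $\Wh$ and Weyl vector $\rh$. Put
\[
\fl=\g\oplus\C K\oplus\C d,\qquad \fu_\pm=t^{\pm1}\g[t^{\pm1}].
\]
On all modules $K$ acts by a scalar and $d$ acts semisimply. The \emph{level} of $\la\in\hh^*$ is $\ka=\la(K)$, and it is always nonzero. We write $\Ver(\la)$ for the Verma $\fl$-module of highest weight $\la-\rh$, and $W\la$ for its infinitesimal character. Its central charge is $\ka-h^\vee$.

For an $\fl$-module $M$, let $\Ind(M)$ be the $\gh$-module induced from $\fl\oplus\fu_+$. Let $\Coind(M)$ be the sum of the $d$-eigenspaces of the module coinduced from $\fl\oplus\fu_-$. If $d$ acts on $M$ by $c$, the eigenspace for $c-n$ is said to have \emph{depth} $n$. In both modules it is isomorphic to $F_n\otimes M$, where $F_n$ is the degree $n$ part of $U(\fu_-)$.

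For irreducible $M$, the image $\Irr(M)$ of the canonical map $\Ind(M)\to\Coind(M)$ is the only irreducible quotient of the first module and the only irreducible submodule of the second. A quotient of $\Ind(M)$ which embeds in $\Coind(M)$ is therefore $\Irr(M)$ or $0$.

\subsection{Integral Weyl groups}
Let $R(\la)$ be the set of real roots $\alpha$ with $\langle\la,\alpha^\vee\rangle\in\Z$. Their reflections generate a Coxeter group $W(\la)$. Every orbit $W(\la)\la$ contains a weight $\mu$ of one of two kinds:
\begin{itemize}
\item \emph{Negative case:} $\ka\in\Q_{<0}$ and $\langle\mu,\alpha^\vee\rangle\le0$ for all positive $\alpha\in R(\mu)$.
\item \emph{Positive case:} $\ka\notin\Q_{\le0}$ and $\langle\mu,\alpha^\vee\rangle\ge0$ for all positive $\alpha\in R(\mu)$.
\end{itemize}
We call such $\mu$ \emph{normalized}. Its stabilizer $W_\mu$ in $\Wh$ is a finite standard parabolic subgroup of $W(\mu)$, and $\mu$ is \emph{regular} if $W_\mu=1$. For these facts see \cite[Section 2]{KT00}. In the positive case either $W(\mu)$ is finite or $\ka>0$. Hence, for each $c$, only finitely many $x\in W(\mu)$ have $(x\mu)(d)\in c+\Z_{\ge0}$.

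On $W(\mu)$, and also on $\Wh$, let $\preceq$ be the Bruhat order in the negative case and its opposite in the positive case. The group $W_J=W\cap W(\mu)$ is a standard parabolic subgroup of $W(\mu)$. It is the finite integral Weyl group of every $z\mu$ with $z\in W(\mu)$. Thus, by \cite[1.3]{J},
\begin{equation}\label{lattice}
w\in W\ \text{ and }\ wz\mu-z\mu\ \text{ in the root lattice}\quad\Longrightarrow\quad w\in W_J .
\end{equation}
Let $\sD$ be the set of $\preceq$-minimal representatives of the cosets $W_Jz$ in $W(\mu)$. For $y\in\sD$ the weight $y\mu$ is antidominant for $\g$.

Let $\bH\supset\bH_J$ be the Hecke algebras of $W(\mu)\supset W_J$ over $\Z[v,v^{-1}]$. We normalize them as in \cite{So}: the Kazhdan--Lusztig basis is $\uH_x=\sum_zh_{z,x}H_z$, with $\uH_s=H_s+v$. Define polynomials $g_{z,x}$, supported on $z\preceq x$, by
\begin{equation}\label{g}
g_{z,x}=h_{z,x}\ \text{ (negative case)},\qquad
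\sum_zg_{z,x}(v)\,h_{z,x'}(-v)=\delta_{x,x'}\ \text{ (positive case)}.
\end{equation}

\subsection{Holonomic modules}
For $\nu\in\hh^*$, let $\cD_\nu$ be the sheaf of twisted differential operators on $\cB$ for which the delta module at the base point has sections $\Ver(\nu)$. Line bundles identify the categories of $\cD_\nu$-modules for weights $\nu$ that differ by integral weights. We write $\Gamma_\nu(\cM)$ for the $\fl$-module of sections of $\cM$, viewed as a $\cD_\nu$-module.

If $\nu$ is antidominant for $\g$, there is no higher cohomology and $\Gamma_\nu$ sends simple objects to irreducible modules or to $0$. Moreover, each irreducible module with infinitesimal character $W\nu$ comes from exactly one simple object \cite{BB81}.

An $\fl$-module is \emph{holonomic} if it has finite length and its irreducible subquotients come in this way from holonomic $\cD_\nu$-modules. Holonomic modules are stable under tensoring with a finite dimensional module $E$. Indeed, $\cM\otimes E$ is filtered by line bundle twists of $\cM$, and intertwining functors \cite{BB83} express the cohomology of each twist by holonomic complexes with antidominant twist.

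For normalized $\mu$, let $\Theta$ be the set of simple holonomic $\cD_\mu$-modules. By the above, every irreducible holonomic module has the form $\Gamma_{x\mu}(\cM)$, where $\mu$ is normalized, $\cM\in\Theta$, and $x$ is the $\preceq$-minimal element of $W_JxW_\mu$.

Let $\cA_\ka$ be the category of $\gh$-modules of central charge $\ka-h^\vee$ whose $d$-eigenspaces are holonomic, with eigenvalues in finitely many sets $c-\Z_{\ge0}$. It contains $\widehat{\mathcal H}_\ka$, if $-d$ acts as the semisimple part of the Sugawara operator $L_0$. The \emph{character} $\ch V$ is the formal sum of the classes of the eigenspaces in the Grothendieck group of holonomic $\fl$-modules. For irreducible $M$, both $\ch\Ind(M)=\ch\Coind(M)$ and $\ch\Irr(M)$ begin with $[M]$. So each of these two families is a topological basis, and $\ch V$ determines the multiplicities $[V:\Irr(M)]$.

\subsection{Linkage}
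The sets $\Lambda(\la)=W\,W(\la)\la$ partition the weights of level $\ka$. We say that $M$ and $\Irr(M)$ \emph{lie in} $\Lambda$ if the infinitesimal character of $M$ is contained in $\Lambda$. The next statement is known in substance \cite{DGK,Y,CD}. We prove it in the generality needed for section 5.

\begin{proposition}\label{link}
(i) If an irreducible holonomic module $M$ lies in $\Lambda$, so does every irreducible subquotient of $\Ind(M)$ and of $\Coind(M)$.

(ii) Every $V\in\cA_\ka$ is a direct sum of submodules $\pr_\Lambda V$ whose irreducible subquotients lie in $\Lambda$.
\end{proposition}

\begin{proof}
(i) Let $M$ have infinitesimal character $W\la$, with $\la$ dominant for $\g$. Fix an infinitesimal character $\psi\not\subset\Lambda$. The generalized $\psi$-component of $\Coind(M)/\fu_-\Coind(M)$ is the cokernel of a morphism $\phi\colon F'\to F''$ of projective functors, evaluated at $M$.

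At $\Ver(\la)$ this cokernel vanishes. Otherwise an irreducible quotient $N$ of it would give a nonzero map $\Coind(\Ver(\la))\to\Coind(N)$. Then $\Irr(N)$ would occur in the affine Verma module $\Ind(\Ver(\la))$, contrary to \cite{KK}. Since $F''(\Ver(\la))$ is projective in category $\mathcal O$, the map $\phi$ has a section at $\Ver(\la)$. By \cite[Theorem 3.5]{BG}, morphisms of projective functors on modules with infinitesimal character $W\la$ correspond bijectively to morphisms of their values at $\Ver(\la)$. So $\phi$ has a section at $M$ as well.

Filter $C=\Coind(M)/\Irr(M)$ by the submodules generated in depth at most $k$. The $k$-th factor is a quotient of $\Ind(N_k)$, where $N_k$ is the depth $k$ part of $C/\fu_-C$. We have $N_0=0$, and we have just seen that the composition factors of all $N_k$ lie in $\Lambda$. Since $\Ind$ and $\Coind$ have equal characters, (i) follows by induction on the depth of the subquotient.

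(ii) We first show that $\Ext^1(\Ind(M),V')=0$ if $M$ lies in $\Lambda$ and no subquotient of $V'\in\cA_\ka$ does. Let $d$ act on $M$ by $c$. The module $V'$ has a finite filtration in which each factor either has no eigenvalue in $c+\Z_{\ge0}$ or is some $\Irr(N)$. The claim is clear for the first kind of factor. For the second, (i) gives $\Hom(\Ind(M),\Coind(N)/\Irr(N))=0$, and
\[
\Ext^1(\Ind(M),\Coind(N))=\Ext^1_\fl(M,N)=0 .
\]

Let $V_\Lambda$ be the largest submodule of $V$ with all irreducible subquotients in $\Lambda$. If $V/\bigoplus V_{\Lambda'}\neq0$, it receives a nonzero map from some $\Ind(M)$ with $M$ irreducible, say in $\Lambda$. By the claim this map lifts to $V/V_\Lambda$. By (i) this contradicts the maximality of $V_\Lambda$.
\end{proof}

\section{Convolution and Hecke algebra actions on flag varieties}
In this section $\la$ is a regular normalized weight, and we use the notation of section 2 for $\mu=\la$.

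\subsection{Twisted $\cD$-modules}
Let $I$ be the Iwahori subgroup of the Kac--Moody group, with maximal torus $\widehat T$. Let $X$ be the affine flag ind-variety in the negative case and Kashiwara's flag scheme in the positive case. Its $I$-orbits $X_z$, $z\in\Wh$, are affine spaces of finite dimension, respectively finite codimension. Their closure order is $\preceq$.

For a standard parahoric subgroup $Q=L\ltimes U_Q$ we consider $U_Q$-equivariant holonomic $\cD_\la$-modules on $X$. In the negative case they are supported on $Q$-stable Schubert varieties. In the positive case they are compatible families on the $Q$-stable quasi-compact open sets $\Omega\subset X$. Each member descends to a smooth finite type quotient of $\Omega$ by a congruence subgroup \cite[Section 4]{KT98}. All operations below are performed on these finite dimensional models. In the positive case, $H^i(X,\cF)$ denotes $\bigoplus_c\varprojlim_\Omega H^i(\Omega,\cF)_c$, where the subscript indicates the generalized $d$-eigenspace.

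The cell $X_z$ carries a unique simple such module for $Q=I$. Its $!$-, $*$- and minimal extensions are denoted by $\Delta_z$, $\nabla_z$ and $\IC_z$. They are $I$-equivariant up to the character $z\la-\rh$. We use the same notation on finite dimensional flag varieties.

\begin{theorem}[Kashiwara--Tanisaki, Beilinson--Drinfeld]\label{KT}
The modules $\Delta_z$ and $\nabla_z$ have no higher cohomology. Their sections are the Verma and the dual Verma $\gh$-module of highest weight $z\la-\rh$.
\end{theorem}

For the positive case see \cite[Theorem 1.2 and Section 4]{KT98}. For the negative case see \cite{KT96} and \cite[7.15]{BD}; compare \cite[Theorem 6.1.5]{DR}. No rationality of $\la$ is required.

A \emph{semisimple complex} is a direct sum of shifts of simple modules.

\begin{theorem}[Mochizuki {\cite[Theorem 19.4.2]{M}}]\label{dec}
The direct image $\cK$ of a semisimple holonomic $\cD$-module under a projective morphism is a semisimple complex. Powers of a relatively ample class give isomorphisms $\mathcal H^{-i}\cK\cong\mathcal H^i\cK$.
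\end{theorem}

The theorem remains true with a twist pulled back from a torus torsor on the target. Semisimplicity and the Lefschetz isomorphisms can be checked on the torsor, and the splitting then follows from Deligne's criterion.

\subsection{Convolution}
Let $\cB_Q=Q/I$ be the flag variety of $L$. Suppose that $\cF$ is $I$-equivariant up to the character $\nu-\rh$. Its \emph{kernel} $\widetilde\cF$ is the $Q$-equivariant sheaf on $\cB_Q\times X$ whose fibre over $gI$ is the translate $g\cF$. It is a right $\cD_\nu$-module along $\cB_Q$. For a holonomic $\cD_\nu$-module $\cM$ on $\cB_Q$ put
\[
\cM*\cF=Rp_*\bigl(\widetilde\cF\otimes^{L}_{\cD_\nu}\cM\bigr),\qquad p\colon\cB_Q\times X\to X .
\]
This is the direct image of the twisted product of $\cM$ and $\cF$ under the projective map $Q\times^IX\to X$. Convolution is associative. It commutes with both restrictions to, and both extensions from, a $Q$-orbit. The twisted product of simple modules is simple, so Theorem \ref{dec} gives:
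\begin{equation}\label{ss}
\text{if $\cM$ and $\cF$ are simple, $\cM*\cF$ is semisimple and }\mathcal H^{-i}\cong\mathcal H^i .
\end{equation}

We recall the case $\cB_Q=\mathbb P^1$, with reflection $s$. If the twist is not integral, then $\Delta_s=\nabla_s=\IC_s$ and $\IC_s*\IC_s=\IC_e$. Convolution with $\IC_s$ is then a $t$-exact equivalence. If the twist is integral, $\IC_s$ is a line bundle and $\IC_s*\IC_s=\IC_s[1]\oplus\IC_s[-1]$.

Each $Q$-orbit $Y\subset X$ has an $L$-equivariant projection $\pi\colon Y\to\cB_Q$ whose fibres are the $U_Q$-orbits. These are affine spaces. So the shifted pullback $\pi^\circ$ identifies twisted holonomic complexes on $\cB_Q$ with complexes on $Y$ having $U_Q$-equivariant cohomology. The $I$-orbits in $Y$ are the preimages of the Schubert cells.

\begin{lemma}\label{restr}
The $!$-restriction of the kernel of $\IC_z$ to $\cB_Q\times Y$ is a direct sum of shifts of kernels of modules $\IC_{z'}|_Y$ with $X_{z'}\subset Y$.
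\end{lemma}

The proof is given in the appendix.

\subsection{Costalks}
For rational $\la$ the following is due to Lusztig \cite{L} and to Kashiwara and Tanisaki \cite{KT96,KT98}. Lemma \ref{restr} lets their argument run without weights. Let $i_z$ be the inclusion of $X_z$.

\begin{proposition}\label{costalk}
Let $x\in W(\la)$. If $z\notin W(\la)$, then $i_z^!\IC_x=i_z^*\IC_x=0$. If $z\in W(\la)$, then $\sum_iv^i\rk\mathcal H^i(i_z^!\IC_x)=g_{z,x}$.
\end{proposition}

\begin{proof}
Let $\mathbf T$ consist of the $\Z[v,v^{-1}]$-combinations of symbols $T_z$, $z\in\Wh$. They are finite in the negative case and arbitrary in the positive case. Put $[\cF]=\sum_{z,i}v^i\rk\mathcal H^i(i_z^!\cF)\,T_z$. The elements
\[
[\IC_z]\in T_z+\sum_{z'\prec z}v\Z[v]\,T_{z'}
\]
form a (topological) basis. Let $\iota$ be the involution that fixes them and inverts $v$. For a simple reflection $s=s_\alpha$ of $\Wh$ define
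\[
b_sT_z=\begin{cases}
T_{sz},& z^{-1}\alpha\notin R(\la),\\
T_{sz}+vT_z,& z^{-1}\alpha\in R(\la),\ z\prec sz,\\
T_{sz}+v^{-1}T_z,& z^{-1}\alpha\in R(\la),\ sz\prec z.
\end{cases}
\]
Apply Lemma \ref{restr} to the minimal parahoric of $s$. Together with the formulas on $\mathbb P^1$ it gives $[\IC_s*\IC_z]=b_s[\IC_z]$. By \eqref{ss}, $b_s$ commutes with $\iota$.

Consider the negative case. Write $z=z_0x$, with $x\in W(\la)$ and $z_0$ sending the positive roots of $R(\la)$ to positive roots. The rule $T_{z_0x}\mapsto H_x$ identifies $\mathbf T$ with a sum of copies of $\bH$, indexed by the elements $z_0$. If $z_0^{-1}\alpha\notin R(\la)$, then $b_s$ maps copy $z_0$ identically onto copy $sz_0$. Otherwise $\beta=z_0^{-1}\alpha$ is a simple root of $R(\la)$, and $b_s$ acts on copy $z_0$ as left multiplication by $\uH_{s_\beta}$.

So the bar involution of $\bH$, applied to every copy, also commutes with all $b_s$. Both involutions fix $T_e$, which generates $\mathbf T$ under the $b_s$. Hence they coincide, and $[\IC_x]=\uH_x$.

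In the positive case pass to the continuous dual of $\mathbf T$, with basis $T_z^*$. The transposes of the $b_s$ are given by the formulas of the negative case, with $v^{-1}$ in place of $v$. The vector $T_e^*$ belongs to the basis dual to the $[\IC_z]$, so the transpose of $\iota$ fixes it. As before, that transpose is the bar involution. The dual basis is bar invariant and congruent to the $T_z^*$ modulo $v$. Its element indexed by $x\in W(\la)$ is therefore $\sum_zh_{z,x}(-v)T_z^*$, and the other cosets do not interact with $W(\la)$. This is \eqref{g}.

The argument used no dominance of the twist. Applying it to the dual twist gives the vanishing of $i_z^*\IC_x$.
\end{proof}

The same proof on $\cB$ gives $[\IC_u]=\uH_u$ for $u\in W_J$. The classes of iterated convolutions of the $\IC_s$ span the classes of all $\IC_u$, and such a convolution acts by the corresponding product of the $b_s$. So we also obtain $[\IC_u*\IC_{u'}]=\uH_u\uH_{u'}$ for $u,u'\in W_J$.

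\subsection{The polynomials $P$}
Let $\bM$ be the free $\Z[v,v^{-1}]$-module with basis $\Theta$. A holonomic complex $\cK$ on $\cB$ has the class $[\cK]=\sum_iv^i[\mathcal H^i\cK]\in\bM$. By \eqref{ss} and the last paragraph, the rule
\[
[\cM]\,\uH_u=[\cM*\IC_u]
\]
makes $\bM$ a right $\bH_J$-module.

This is the usual $W$-graph. For a simple reflection $s$ of $W_J$, the element $[\cM]\uH_s$ is either $(v+v^{-1})[\cM]$ or a sum of basis vectors. At $v=-1$ the $H_u$ act by intertwining functors, that is, by coherent continuation \cite{BB83}. So $\bM$ can be read off from the coherent continuation representation \cite{V,LV}.

For $x,y\in\sD$ set
\begin{equation}\label{a}
a_{y,x}=\sum_{u\in W_J}g_{uy,x}H_u\in\bH_J .
\end{equation}
Let $A_{(\cN,y),(\cM,x)}$ be the coefficient of $[\cN]$ in $[\cM]a_{y,x}$. The matrix $A$, indexed by $\Theta\times\sD$, is \emph{unitriangular}: it agrees with the identity matrix except at entries with $y\prec x$. There is a unique factorization
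\begin{equation}\label{PS}
A=PS
\end{equation}
into unitriangular matrices such that $P-1$ has entries in $v\Z[v]$ and $S(v)=S(v^{-1})$. Indeed, for $j=(\cN,y)$ and $i=(\cM,x)$ with $y\prec x$, equation \eqref{PS} reads
\[
P_{j,i}+S_{j,i}=A_{j,i}-\sum_{k=(\cK,z),\ y\prec z\prec x}P_{j,k}S_{k,i}.
\]
The sum is finite by induction. Every Laurent polynomial is uniquely the sum of an element of $v\Z[v]$ and an invariant one, so this recursion computes $P$.

The matrix $P$ depends only on the case, positive or negative, and on $\la$ modulo integral weights. For a singular normalized $\mu$ we define it using the regular weight $\la=\mu-\rh$ in the negative case and $\la=\mu+\rh$ in the positive case.

\section{Characters of irreducible modules}

\subsection{Main result}
\begin{theorem}\label{main}
Let $\mu$ be a normalized weight of level $\ka\ne0$. Let $\cM\in\Theta$, and let $x$ be $\preceq$-minimal in $W_JxW_\mu$. Assume that $M=\Gamma_{x\mu}(\cM)$ is nonzero.

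(i) We have
\begin{equation}\label{char}
\ch\Irr(M)=\sum_{(\cN,y)\in\Theta\times\sD}P_{(\cN,y),(\cM,x)}(-1)\,\ch\Ind(\Gamma_{y\mu}\cN).
\end{equation}

(ii) If $\mu$ is regular, the continuous cohomology $H^i(\fu_+,\Irr(M))$ is a semisimple $\fl$-module. Its irreducible summands are of the form $\Gamma_{y\mu}(\cN)$, and the multiplicity of $\Gamma_{y\mu}(\cN)$ is the coefficient of $v^i$ in $P_{(\cN,y),(\cM,x)}$.
\end{theorem}

By section 2.3 the theorem covers all irreducible holonomic modules. Collecting isomorphic terms in \eqref{char} gives a unitriangular matrix, whose inverse is the decomposition matrix. For regular $\mu$ no terms coincide, and
\begin{equation}\label{mult}
[\Ind(\Gamma_{x\mu}\cM):\Irr(\Gamma_{y\mu}\cN)]=\bigl(P(-1)^{-1}\bigr)_{(\cN,y),(\cM,x)} .
\end{equation}

In the rest of this section $\mu=\la$ is regular. We deduce the theorem in this case from Proposition \ref{geom} and Lemma \ref{sections} below. The singular case is treated in section 5.

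\subsection{Geometric meaning of $P$}
From now on $Q$ is the parahoric subgroup with Lie algebra $\fl\oplus t\g[[t]]$, so that $\cB_Q=\cB$. For $y\in\sD$, let $j_y\colon Y_y\to X$ be the $Q$-orbit containing $X_y$. These are exactly the $Q$-orbits which contain a cell $X_z$ with $z\in W(\la)$.

Write $y=wy'$, where $w\in W$ and $X_{y'}$ is the closed cell of $Y_y$. Both $y\la$ and $y'\la$ are regular and antidominant for $\g$. Hence $w$ makes no positive integral root of $y'\la$ negative. Each step in a reduced word for $w$ is thus nonintegral. So $\Delta_w=\nabla_w=\IC_w$ on $\cB$, and convolution with $\IC_w$ is a $t$-exact equivalence. It takes $\nabla_u$ to $\nabla_{uw}$ and $\IC_u$ to $\IC_{uw}$. We conclude that
\[
\Phi_y(\cN)=\cN*(\Delta_y|_{Y_y})=\pi^\circ(\cN*\IC_w)
\]
is a $t$-exact equivalence from holonomic $\cD_\la$-complexes on $\cB$ to complexes on $Y_y$ with $U_Q$-equivariant cohomology. It satisfies
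\begin{equation}\label{Phi}
\begin{gathered}
\cN*\Delta_y=j_{y!}\Phi_y(\cN),\qquad \cN*\nabla_y=j_{y*}\Phi_y(\cN),\\
\cN*(\IC_{uy}|_{Y_y})=\Phi_y(\cN*\IC_u)\qquad(u\in W_J).
\end{gathered}
\end{equation}
Let $\IC(\cN,y)$ be the minimal extension of $\Phi_y(\cN)$.

Call a complex on $X$ \emph{admissible} if its $*$- and $!$-restrictions vanish on all $Q$-orbits other than the $Y_y$. By Proposition \ref{costalk}, $\IC_z$ is admissible for $z\in W(\la)$. By triangularity so are $\Delta_z$ and $\nabla_z$. Convolutions and direct summands of admissible complexes are admissible.

\begin{proposition}\label{geom}
For $\cM\in\Theta$ and $x\in\sD$ the module $\IC(\cM,x)$ is admissible. The complexes $\Phi_y^{-1}j_y^!\IC(\cM,x)$ are semisimple, with class $\sum_\cN P_{(\cN,y),(\cM,x)}[\cN]$.
\end{proposition}

\begin{proof}
By Lemma \ref{restr}, the kernel of $j_y^!\IC_x$ is a sum of shifted kernels of modules $\IC_z|_{Y_y}$. By Proposition \ref{costalk} only $z=uy$ with $u\in W_J$ can occur. Let $m_u(v)$ be their graded multiplicities. The costalks of $\IC_{uy}|_{Y_y}=\Phi_y(\IC_u)$ are the coefficients of $\uH_u$. Comparing costalks gives $\sum_um_u\uH_u=a_{y,x}$. Now convolve with $\cM$. By \eqref{Phi} and \eqref{ss}, the complex $\Phi_y^{-1}j_y^!(\cM*\IC_x)$ is semisimple, and
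\begin{equation}\label{Acol}
[\Phi_y^{-1}j_y^!(\cM*\IC_x)]=[\cM]\,a_{y,x}.
\end{equation}

By \eqref{ss}, $\cM*\IC_x$ is a sum of shifts of simple modules. They are $U_Q$-equivariant and admissible, hence of the form $\IC(\cN,y)$. Their graded multiplicities form a matrix $S'$ with $S'(v)=S'(v^{-1})$. It is unitriangular by \eqref{Acol}, since $a_{x,x}=1$ and $a_{y,x}=0$ unless $y\preceq x$.

In particular $\IC(\cM,x)$ is a summand of $\cM*\IC_x$. So it is admissible and its $!$-restrictions are semisimple. Their classes form a unitriangular matrix $P'$. The $!$-restriction of a minimal extension to a boundary orbit lies in degrees $\ge1$, so $P'-1$ has entries in $v\Z[v]$. Finally \eqref{Acol} says that $A=P'S'$. Uniqueness in \eqref{PS} gives $P'=P$.
\end{proof}

\subsection{Global sections}
\begin{lemma}\label{sections}
Let $\cN$ be a holonomic module, $y\in\sD$ and $N=\Gamma_{y\la}(\cN)$. Then $\cN*\Delta_y$ and $\cN*\nabla_y$ have cohomology only in degree $0$, equal to $\Ind(N)$ and $\Coind(N)$ respectively.
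\end{lemma}

\begin{proof}
Put $\nu=y\la$. The module $\Ver(\nu)$ is irreducible, since $\nu$ is antidominant for $\g$. So Theorem \ref{KT} says that the sections $V$ of $\cF=\Delta_y$, respectively $\nabla_y$, are $\Ind(\Ver(\nu))$, respectively $\Coind(\Ver(\nu))$.

The derived direct image of $\widetilde\cF$ on $\cB$ is $G$-equivariant. By base change it is the equivariant sheaf $\mathcal V$ of $(\gh,\cD_\nu)$-bimodules with fibre $V$ at the base point. Computing cohomology on $\cB\times X$ first along $X$, and using the projection formula, we get
\[
R\Gamma(X,\cN*\cF)=R\Gamma\bigl(\cB,\mathcal V\otimes^L_{\cD_\nu}\cN\bigr).
\]
The equivariant $(\fl,\cD_\nu)$-bimodule with fibre $\Ver(\nu)$ is $\cD_\nu$ itself. Hence $\mathcal V$ is $\Ind(\cD_\nu)$, respectively $\Coind(\cD_\nu)$. In depth $n$ these functors tensor with the finite dimensional space $F_n$. The right hand side is therefore $\Ind$, respectively $\Coind$, applied to $R\Gamma(\cB,\cN)=N$.

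In the positive case this computation is made on an open set $\Omega$, one $d$-eigenvalue $c$ at a time, and we must check that the limit over $\Omega$ stabilizes. For $\cF=\nabla_y$ the cohomology is the same on all $\Omega\supset Y_y$, so the lemma holds for $\nabla_y$. On $\Omega$, any admissible complex is a finite iterated extension of complexes $j_{z*}\Phi_z(\cK)$. By the case just proved and section 2.2, only finitely many $z\in\sD$ can contribute to the eigenvalue $c$. So for all admissible complexes the limit stabilizes once $\Omega$ contains these $Y_z$. This applies to $\Delta_y$ and $\cN*\Delta_y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for regular weights]
Put $\cF=\IC(\cM,x)$. Being admissible, $\cF$ has one filtration with factors $j_{y!}j_y^*\cF$ and another with factors $j_{y*}j_y^!\cF$, for $y\in\sD$. In the positive case we fix an eigenvalue of $d$ and work on a large $\Omega$, where both filtrations are finite. By Lemma \ref{sections} and \eqref{Phi}, for any holonomic complex $\cK$,
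\[
H^i(X,j_{y!}\Phi_y\cK)=\Ind(\Gamma_{y\la}\mathcal H^i\cK),\qquad
H^i(X,j_{y*}\Phi_y\cK)=\Coind(\Gamma_{y\la}\mathcal H^i\cK).
\]

For $y\ne x$ the complex $j_y^*\cF$ lies in degrees $\le-1$. So the first filtration shows that $H^i(X,\cF)=0$ for $i>0$, and that $\Ind(M)\to H^0(X,\cF)$ is surjective. For $y\neq x$ the complex $j_y^!\cF$ lies in degrees $\ge1$. So the second filtration shows that $H^i(X,\cF)=0$ for $i<0$, and that $H^0(X,\cF)\to\Coind(M)$ is injective.

Take Euler characteristics in the second filtration. By Proposition \ref{geom}, $\ch H^0(X,\cF)$ is the right hand side of \eqref{char}. This is nonzero, because $P$ is unitriangular. Hence $H^0(X,\cF)=\Irr(M)$, which proves (i).

For (ii), compute sections by \v Cech complexes, which consist of smooth $\gh$-modules, and apply continuous $\fu_+$-cohomology to the second filtration. The cohomology of $\Coind(N)$ is $N$, placed in degree $0$. So the orbit $Y_y$ contributes $\Gamma_{y\la}\mathcal H^i(\Phi_y^{-1}j_y^!\cF)$ in degree $i$. By \eqref{lattice} and regularity, different $y$ give different infinitesimal characters. Therefore the spectral sequence degenerates and the resulting filtration splits. Proposition \ref{geom} now gives (ii).
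\end{proof}

\section{Translation functors and singular weights}

\subsection{Translation of induced modules}
Let $\la$ and $\mu$ be normalized weights of the same case, with $W_\la\subset W_\mu$. Assume that $\mu-\la$ is integral and of positive level. The two weights then have the same $W(\mu)$, $\sD$, $\Theta$ and $P$. Let $E$ be the integrable irreducible highest weight $\gh$-module with extremal weight $\mu-\la$. By Proposition \ref{link} we have an exact functor
\[
T(V)=\pr_{\Lambda(\mu)}(V\otimes E).
\]
It induces a continuous map on characters.

\begin{lemma}\label{transl}
Let $\cN\in\Theta$ and $y\in\sD$. Put $N=\Gamma_{y\la}(\cN)$ and $N'=\Gamma_{y\mu}(\cN)$. Then
\[
T\Ind(N)\cong\Ind(N'),\qquad T\Coind(N)\cong\Coind(N').
\]
Consequently $T\Irr(N)$ is $\Irr(N')$ or $0$.
\end{lemma}

\begin{proof}
Let $\eta$ be a weight of $E$ with $y\la+\eta\in\Lambda(\mu)$. We claim that $\eta=y(\mu-\la)$.

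Since $\eta-(\mu-\la)$ is in the root lattice, \eqref{lattice} shows that $y\la+\eta\in W(\mu)\mu$. Thus $y^{-1}\eta=z\mu-\la$ for some $z\in W(\mu)$. By \cite[Proposition 11.4]{Kac},
\[
0\ \ge\ |z\mu-\la|^2-|\mu-\la|^2=2(\la,\mu-z\mu).
\]
The vector $\mu-z\mu$ is a combination of positive roots $\alpha\in R(\mu)$. Its coefficients and the numbers $(\la,\alpha)$ are all $\ge0$ in the positive case and all $\le0$ in the negative case. So every root which occurs is orthogonal to $\la$, and hence to $\mu$. Then $|\mu-z\mu|^2=2(\mu,\mu-z\mu)=0$, so $\mu-z\mu$ is a multiple of the imaginary root $\delta$. As $(\mu,\delta)\ne0$, we get $z\mu=\mu$. This proves the claim.

Let $E_k$ be the depth $k$ part of $E$. The sheaf $\cN\otimes E_k$ is filtered by twists of $\cN$ with parameters $y\la+\eta$, where $\eta$ runs over the weights of $E_k$. The weight $y(\mu-\la)$ has multiplicity one in $E$. So the part of $\bigoplus_kN\otimes E_k$ lying in $\Lambda(\mu)$ is exactly $N'$.

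By the tensor identity, $\Ind(N)\otimes E$ has a filtration with factors $\Ind(N\otimes E_k)$. Likewise $\Coind(N)\otimes E$ has one with factors $\Coind(N\otimes E_k)$. Both are finite in each depth. Proposition \ref{link} now gives the two isomorphisms. The last assertion follows from section 2.1.
\end{proof}

\subsection{End of the proof of Theorem \ref{main}}
Suppose first that there is a regular $\la$ related to $\mu$ as in section 5.1. Apply $T$ to \eqref{char} for $\la$. By Lemma \ref{transl}, the right hand side of \eqref{char} for $\mu$ equals $\ch T\Irr(\Gamma_{x\la}\cM)$.

Every term other than $(\cM,x)$ has $y\prec x$, so $y\notin W_JxW_\mu$ by the minimality of $x$. By \eqref{lattice} this gives $Wy\mu\ne Wx\mu$. Hence the term $\ch\Ind(M)$ does not cancel. Thus $T\Irr(\Gamma_{x\la}\cM)$ is nonzero, and so it equals $\Irr(M)$. This proves \eqref{char} for $\mu$.

In the negative case $\la=\mu-\rh$ is such a weight, and we are done.

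In the positive case put $\la=\mu+\rh$. The weight $\mu$ takes rational values on the $\Q$-span of the coroots of $R(\mu)$. If this span contains $K$, then $\ka$ is rational, hence positive. In any case the restriction of $\mu$ to the span extends to a rational weight of positive level. A suitable positive multiple $\xi$ of this extension is integral, of level greater than $h^\vee$.

Then $\mu'=\mu+\xi$ is normalized, $W_{\mu'}=W_\mu$, and $\mu'-\la$ has positive level. By the first step, \eqref{char} holds for $\mu'$.

Finally consider translation $T$ from $\mu$ to $\mu'$. For $y\in\sD$ the weights $y\mu$ and $y\mu'$ are antidominant for $\g$ and have the same singular roots. So $\Gamma_{y\mu}(\cN)\mapsto\Gamma_{y\mu'}(\cN)$ is a bijection between the irreducible holonomic modules in $\Lambda(\mu)$ and those in $\Lambda(\mu')$. By Lemma \ref{transl}, $T$ matches the corresponding induced modules, so it is injective on characters. It therefore kills no irreducible module, and $T\Irr(M)=\Irr(\Gamma_{x\mu'}\cM)$. The two sides of \eqref{char} for $\mu$ thus have the same image under $T$, and hence they are equal. \qed

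\section{Blocks, irreducibility and an example}

\subsection{Indecomposable blocks}
Fix a real form of $\g$ and a regular normalized weight $\mu$. Translation functors for $\g$ identify the categories of Harish-Chandra modules with generalized infinitesimal characters $Wy\mu$, $y\in\sD$, compatibly with the functors $\Gamma_{y\mu}$. So each block $\mathfrak B$ of any one of these categories determines a subset $\Theta_{\mathfrak B}\subset\Theta$.

\begin{corollary}
The category of affine Harish-Chandra modules with subquotients in $\Lambda(\mu)$ is a direct sum of indecomposable categories, one for each $\mathfrak B$. The irreducible objects of the summand for $\mathfrak B$ are the $\Irr(\Gamma_{y\mu}\cN)$ with $\cN\in\Theta_{\mathfrak B}$ and $y\in\sD$.
\end{corollary}

\begin{proof}
Let $s$ be a simple reflection of $W_J$. The simple modules occurring in $[\cM]\uH_s$ are $\cM$ itself or constituents of its wall crossing module, which is indecomposable \cite[Chapter 7]{V}. So $\Theta_{\mathfrak B}$ spans an $\bH_J$-submodule of $\bM$. By \eqref{mult}, inducing from $\mathfrak B$ produces only subquotients from the stated list. The proof of Proposition \ref{link}(ii) now applies to Harish-Chandra modules, with these lists in place of the classes $\Lambda$. This gives the direct sum decomposition.

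Inducing a nonsplit extension of two irreducible modules gives an indecomposable module. Hence, for fixed $y$, all $\cN\in\Theta_{\mathfrak B}$ belong to one indecomposable summand.

Next let $s$ be a simple reflection of $W(\mu)$, with $y,ys\in\sD$ and $ys\prec y$. Then $a_{ys,y}=v$, so $P_{(\cN,ys),(\cN,y)}=v$. By \eqref{mult}, $\Irr(\Gamma_{ys\mu}\cN)$ occurs in the indecomposable module $\Ind(\Gamma_{y\mu}\cN)$. Such steps connect all of $\sD$.
\end{proof}

\subsection{Irreducibility for arbitrary inducing modules}
By Duflo's theorem \cite{D}, every irreducible $\fl$-module has the same annihilator as some irreducible highest weight module, which is holonomic. So the next statement reduces the irreducibility of any $\Ind(M)$ to \eqref{char}. The idea of reducing to annihilators is familiar in finite type; see \cite{MS}.

\begin{proposition}
For an arbitrary irreducible $\fl$-module $M$, the irreducibility of $\Ind(M)$ depends only on $\Ann M$.
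\end{proposition}

\begin{proof}
The module $\Ind(M)$ is irreducible exactly when $\Ind(M)\to\Coind(M)$ is injective. In depth $n$ this map is the action on $F_n\otimes M$ of a universal element $\sigma_n$ of the algebra
\[
\bigl(\End F_n\otimes U(\fl)/\Ann M\bigr)^G .
\]
This algebra acts faithfully. It is finite dimensional, since $U(\fl)/\Ann M$ has finite $G$-multiplicities. A noninvertible element of a finite dimensional algebra is a left zero divisor. So $\sigma_n$ acts injectively if and only if it is invertible in this algebra.
\end{proof}

\subsection{The group $SL(2,\mathbb R)$}
Let $\g=\mathfrak{sl}_2$, and let $\mu$ be integral and regular, in the negative case. Then $W(\mu)$ is infinite dihedral, $W_J=\{e,s\}$, and $\sD$ has one element $x_n$ of each length $n\ge0$. Formula \eqref{a} gives
\[
a_{x_{n-1},x_n}=v,\qquad a_{x_m,x_n}=v^{n-m-1}\uH_s\quad(m\le n-2).
\]
The irreducible representations of $SL(2,\mathbb R)$ at a regular integral infinitesimal character are a finite dimensional module $C$, two discrete series $V^\pm$ and an irreducible principal series $\Pi$. They satisfy
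\[
[C]\uH_s=(v+v^{-1})[C],\qquad [V^\pm]\uH_s=[C],\qquad [\Pi]\uH_s=0.
\]
For $V^\pm$ and $\Pi$ the columns of $P$ are those of $A$. For $C$ one finds $P_{(C,x_m),(C,x_n)}=v^{n-m}$.

Write a subscript $n$ for the module with infinitesimal character $Wx_n\mu$, and omit terms with negative subscripts. Then \eqref{mult} gives
\begin{align*}
\ch\Ind(C_n)&=\ch\Irr(C_n)+\ch\Irr(C_{n-1}),\\
\ch\Ind(\Pi_n)&=\sum_{m\le n}\ch\Irr(\Pi_m),\\
\ch\Ind(V^\pm_n)&=\sum_{m\le n}\ch\Irr(V^\pm_m)+\sum_{m\le n-2}\ch\Irr(C_m).
\end{align*}
For $n\geq1$ these modules have lengths $2$, $n+1$ and $2n$, although the inducing modules share one infinitesimal character.

\section{Appendix: Restriction to the vertex of a cone}

Here we prove Lemma \ref{restr}. The next lemma is a form of Braden's theorem \cite{Br}. The usual hard Lefschetz argument proves it without any assumption of geometric origin.

\begin{lemma}\label{cone}
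Let $N=\operatorname{Spec}\bigoplus_{k\ge0}\mathcal R_k$ be a cone of finite type over a smooth quasi-projective variety $Z$, with $\mathcal R_0=\mathcal O_Z$ and vertex $i\colon Z\to N$. Let $\cF$ be a semisimple regular holonomic module on $N$. Suppose that its twist is pulled back from $Z$, and that it is monodromic for the dilation action of $\mathbb G_m$. Then $i^*\cF$ and $i^!\cF$ are semisimple complexes.
\end{lemma}

\begin{proof}
By duality it suffices to treat $i^*$. Passing to a Veronese subalgebra replaces $N$ by its quotient by a finite subgroup of $\mathbb G_m$. The direct image of $\cF$ is semisimple and monodromic, and has the same restriction to $Z$. So we may assume that the algebra is generated by $\mathcal R_1$.

We may also assume that $\cF$ is simple and not supported on $Z$. It is then equivariant up to a character $t^c$. If $c\notin\Z$, then $i^*\cF=0$, because $\mathbb G_m$ acts trivially on $Z$.

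Otherwise the restriction $\cF^\circ$ to $N\setminus Z$ is the shifted pullback of a simple module $\mathcal G$ on $\operatorname{Proj}\mathcal R$. Let $\cK$ be the direct image of $\mathcal G$ on $Z$, and let $j$ be the inclusion of $N\setminus Z$. By the contraction principle \cite{Br}, $i^*j_*\cF^\circ$ is the direct image of $\cF^\circ$ on $Z$. The Gysin triangle identifies it with the cone of the Lefschetz map $\cK[-1]\to\cK[1]$. Since $\cF$ is a minimal extension, $i^*\cF$ is the truncation $\tau_{\le-1}$ of this cone.

By Theorem \ref{dec}, $\cK$ is semisimple. Let $\cK'$ be a summand formed by the primitive parts of $\mathcal H^k\cK$, $k\le0$. By hard Lefschetz, the map from $\cK'[1]$ to the cone is an isomorphism on cohomology in degrees $\le-1$. Hence $i^*\cF\cong\cK'[1]$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{restr}]
Choose a cocharacter $\gamma$ of $\widehat T$ which is central in $L$ and has positive weights on $U_Q$. The fixed locus $Y^\gamma$ maps isomorphically onto $\cB_Q$. Let $N$ be the set of points that flow to $Y^\gamma$ under $\gamma(t)$ as $t\to\infty$. In the negative case we take it inside a $Q$-stable Schubert variety containing $Y$ and $X_z$.

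Then $N$ is a cone of finite type over $Y^\gamma$, and the action map from $U_Q\times N$ is smooth on the finite dimensional models. Both facts follow from the product decomposition of the big cell around a $\widehat T$-fixed point; see \cite{KL} and \cite[Section 4]{KT98}.

The kernel of $\IC_z$ is simple, regular and $U_Q$-equivariant. Its pullback to $\cB_Q\times U_Q\times N$ is thus semisimple and constant along $U_Q$. So its restriction to $\cB_Q\times N$ is semisimple, up to a shift. It is monodromic for $\gamma$. The torsor defining the twist is $\gamma$-equivariant, so on the cone it is pulled back from the vertex.

By Lemma \ref{cone}, the $!$-restriction of the kernel to $\cB_Q\times Y^\gamma$ is semisimple. By $U_Q$-equivariance, the $!$-restriction to $\cB_Q\times Y$ is a shifted pullback of this complex, so it is semisimple too. Its simple summands are $Q$-equivariant. They are therefore the kernels of modules $\IC_{z'}|_Y$.
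\end{proof}

\end{document}
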